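\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand\C{\mathbb C}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mfW}{\mathfrak{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand\To{\longrightarrow}
\newcommand\isoto{\stackrel{\sim}{\To}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Tr{\operatorname{tr}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\rk{\operatorname{rank}}
\newcommand\MF{\operatorname{MF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pgap}{\vspace{5pt}}

\numberwithin{equation}{section}
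\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[The kernel for stratified Mukai flops]{The kernel for stratified Mukai flops from a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segal and Tseu showed that the derived equivalence for a stratified Mukai flop, written in terms of matrix factorizations, has as its kernel the structure sheaf of the closure of the diagonal. We deduce their theorem from a dimension count and the acyclicity lemma, with no computation of weights and no study of singularities. We also show that this closure is the scheme-theoretic fibre product, as they expected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

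Bondal--Orlov \cite{BO} and Kawamata \cite{Kaw} conjectured that two smooth varieties related by a flop have equivalent derived categories. When an equivalence is known one would like to write down its Fourier--Mukai kernel, and the first candidate is the structure sheaf of the fibre product of the two sides over their common contraction. This is the right answer for standard flops \cite{BO}, Mukai flops \cite{Kaw, Nam1} and Grassmannian flops \cite{BLV, BCFMV}. Namikawa \cite{Nam2} found that in general it is the wrong answer for the \emph{stratified Mukai flop}:
$$X_+ = T^\vee\Gr(k,V)\; \dashrightarrow\; T^\vee \Gr(V,k) = X_-$$

Equivalences for this flop have been built in two ways. Cautis, Kamnitzer and Licata \cite{CKL} obtained one from a categorical $\mathfrak{sl}_2$ action, and Cautis \cite{Cau} identified its kernel with a rather delicate sheaf on the fibre product. Halpern-Leistner and Sam \cite{HLS}, drawing on \cite{SVdB}, traded $D^b(X_\pm)$ for matrix factorizations on two larger spaces $E_\pm$ and compared these through a `magic window'. Tseu \cite{Tseu} matched the two constructions.
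\pgap

Segal and Tseu \cite{ST} then discovered that on the larger spaces the naive candidate is correct after all: the kernel is the structure sheaf of the reduced fibre product of $E_+$ and $E_-$. Their proof starts from this sheaf and checks that it obeys the grade restriction rule. This means bounding the weights in the syzygies of a singular variety, and to obtain the bound they first prove that the variety has rational singularities.
\pgap

In this paper we argue in the opposite direction. We start from the window equivalence and ask what its kernel can be. For formal reasons the kernel is a complex of vector bundles of length at most $d=\dim E_\pm$, supported on the fibre product. The fibre product has codimension $d$, and the part of it away from the diagonal has larger codimension. This forces the kernel to be a sheaf of rational functions on the closure of the diagonal, and we can read off its generators. They are all regular and one of them is $1$, so the kernel is the structure sheaf.

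\subsection{Results and outline}\label{sec.results}

We work over $\C$. Fix vector spaces $S$ and $V$ of dimensions $0<k<n$. On the stack
$$\cE = \big[\, \Hom(S,V)\oplus \Hom(V,S)\oplus \End(S)\;/\;\GL(S)\,\big]$$
we have coordinates $(x,y,p)$ and the function $W=\Tr(pyx)$. Matrix factorizations are graded by the R-charge, the $\C^*$ action with weights $(0,0,2)$. The open substacks
$$E_+=\{x \mbox{ is injective}\},\qquad E_-=\{y\mbox{ is surjective}\}$$
are vector bundles over $\Gr(k,V)$ and $\Gr(V,k)$, and Kn\"orrer periodicity identifies $\MF(E_\pm,W)$ with $D^b(X_\pm)$.

Consider the following set of Schur powers:
\begin{equation}\label{eq.window}
\mfW=\big\{\,\bbS^\lambda S,\;\; n>\lambda_1\geq\dots\geq\lambda_k\geq 0\,\big\}
\end{equation}
Let $\cM^W_\mfW\subset \MF(\cE,W)$ be the full subcategory of factorizations whose underlying bundle is a finite direct sum of members of $\mfW$, with any shifts of R-charge. By \cite[\S 5]{HLS}, in the formulation of \cite[\S 2.3]{Tseu}, both restriction functors
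\begin{equation}\label{eq.windowequivalence}
\MF(E_+,W)\stackrel{\sim}{\longleftarrow}\cM^W_\mfW\isoto \MF(E_-,W)
\end{equation}
are equivalences. The resulting functor from left to right is the \emph{window equivalence}. We use subscripts $1$ and $2$ for data coming from the first and second factors of a product.

\begin{thm}[Segal--Tseu]\label{thm.main}
Let $\Delta$ be the diagonal of the common open set $E_+\cap E_-$, and let $\overline{\Delta}\subset E_+\times E_-$ be its closure, with the reduced structure. The window equivalence has kernel:
$$\cO_{\overline{\Delta}}\;\in\;\MF(E_+\times E_-,\; W_2-W_1)$$
In other words, it is given by pulling up to $\overline{\Delta}$ and pushing down to $E_-$.
\end{thm}

Our main purpose is to give a short proof of this theorem, for all $k$ and $n$. The proof also settles a question left open in \cite[\S 1.1]{ST}, where the next statement is predicted and checked by computer for $k\leq 3$.

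\begin{thm}\label{thm.reduced}
Let $E_0=\Spec H^0(\cO_\cE)$. The fibre product $E_+\times_{E_0}E_-$ is reduced, and it equals $\overline{\Delta}$ as a scheme.
\end{thm}

In Section \ref{sec.windows} we give a criterion for the kernel of a window equivalence to be the structure sheaf of the closure of the diagonal. Section \ref{sec.Gflop} illustrates it on the Grassmannian flop. We prove Theorem \ref{thm.main} in Sections \ref{sec.geometry} and \ref{sec.potential}, and Theorem \ref{thm.reduced} afterwards in Section \ref{sec.reduced}. Section \ref{sec.comparing} compares our proof with the original one. No result of \cite{ST} is assumed.

\subsection{AI disclosure}

The argument was found, and the paper written, by an AI model.

\subsection{Acknowledgements}

Theorem \ref{thm.main} is due to Segal and Tseu, and so are two ingredients that we reprove: the intertwining map $a$ of Lemma \ref{lem.intertwiner} and the orbit--stabilizer count in Lemma \ref{lem.dimension}. For the Grassmannian flop the map $a$ already appears in \cite{BCFMV}, and the fibre product is treated by tilting theory in \cite{BLV}.

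The idea of playing the length of a complex against the dimension of a fibre product comes from Bridgeland--Maciocia \cite{BM} and Bridgeland--King--Reid \cite{BKR}; see also \cite{VdB}. They use it to prove that a functor is an equivalence, and we use it to identify the kernel of a known equivalence. Resolving the diagonal by means of a tilting bundle goes back to King \cite{King2}. Structure sheaves of graph closures also occur as kernels in the work of Bezrukavnikov and Riche \cite{BR}.

\section{Magic windows and short complexes}\label{sec.windows}

Let $U$ be a self-dual representation of a connected reductive group $G$. Put $\cY=[U/G]$, $R=\C[U]^G$ and $Y_0=\Spec R$. Let $Y_\pm\subset \cY$ be two non-empty GIT quotients for generic stability conditions, and assume that $G$ acts freely on both semistable loci. Then $Y_\pm$ are smooth varieties of dimension
$$d=\dim U-\dim G$$
and they are projective over $Y_0$. Their canonical bundles are trivial, because $U$ and the adjoint representation both have trivial determinant.

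Let $\mfW$ be one of the finite sets of irreducible representations that \cite{HLS} call magic windows, and let $T$ be the vector bundle on $\cY$ given by the direct sum of its members. All we need to know about $\mfW$ is the theorem which makes the window equivalence exist.

\begin{thm}[{\cite[Thm.~3.2]{HLS}}]\label{thm.HLS}
The subcategory of $D^b(\cY)$ generated by the summands of $T$ is equivalent, by restriction, to both $D^b(Y_+)$ and $D^b(Y_-)$.
\end{thm}

Since $T$ has no higher self-extensions on $\cY$, this says that its restrictions $T_\pm$ to $Y_\pm$ are tilting bundles with the same endomorphism algebra:
$$\Lambda=\End_\cY(T)$$
This algebra is a finite $R$-module. By tilting theory \cite[Thm.~7.6]{HVdB} the functors $\bR\!\Hom(T_\pm,-)$ are $R$-linear equivalences from $D^b(Y_\pm)$ to the bounded derived category of finitely generated right $\Lambda$-modules. The window equivalence $D^b(Y_+)\to D^b(Y_-)$ is the functor $\bR\!\Hom(T_+,-)\otimes^{\mathbf{L}}_\Lambda T_-$.

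\begin{lem}\label{lem.length}
$\Lambda$ has a resolution $0\to P_d\to\dots\to P_0\to\Lambda\to 0$ by finitely generated projective $\Lambda$-bimodules.
\end{lem}

\begin{proof}
Grade $\Lambda$ by polynomial degree on $U$, so that $\Lambda_0=\Lambda/\Lambda_{>0}$ is a product of copies of $\C$. Let $P_\bullet\to\Lambda$ be the minimal graded projective resolution over the noetherian algebra $\Lambda\otimes\Lambda^{\mathrm{op}}$. It is split exact as a complex of left modules, or of right modules. Hence $\Lambda_0\otimes_\Lambda P_\bullet$ is a projective resolution of the right module $\Lambda_0$, and it is again minimal. By the graded Nakayama lemma, $P_i=0$ whenever $\Ext^i_\Lambda(\Lambda_0,\Lambda_0)=0$.

The object of $D^b(Y_+)$ corresponding to $\Lambda_0$ is killed by $R_{>0}$, so it is supported on one fibre of $Y_+\to Y_0$, which is projective. As the canonical bundle is trivial, Serre duality for this object gives:
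$$\Ext^i_\Lambda(\Lambda_0,\Lambda_0)\;\cong\;\Ext^{d-i}_\Lambda(\Lambda_0,\Lambda_0)^\vee$$
The right-hand side vanishes for $i>d$.
\end{proof}

The kernel of the window equivalence is therefore the complex of vector bundles
$$K_\bullet \;=\; T_+^\vee\otimes_\Lambda P_\bullet\otimes_\Lambda T_-$$
on $Y_+\times Y_-$, which lies in homological degrees $0,\dots,d$. Here the notation means that the free bimodule $\Lambda\otimes\Lambda$ is replaced by $T_+^\vee\boxtimes T_-$. This complex has four formal properties.

\begin{enumerate}\setlength{\itemsep}{5pt}
\item \emph{Its zeroth homology is the quotient $\cK=T_+^\vee\boxtimes_\Lambda T_-$ of $T_+^\vee\boxtimes T_-$.}

This holds because tensor products are right exact.

\item \emph{Its integral functor sends $T_+$ to $T_-$.}

The cohomology of $T_+\otimes T_+^\vee$ is $\Lambda$, in degree zero. So the derived pushdown of $T_+\otimes K_\bullet$ to $Y_-$ is $P_\bullet\otimes_\Lambda T_-$, which resolves $T_-$. Under this identification a local section $t$ of $T_-$ corresponds to the section $\id\otimes t$ of $T_+\otimes\cK$, where $\id\in H^0(T_+\otimes T_+^\vee)$.

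\item \emph{It is exact away from the fibre product $Z=Y_+\times_{Y_0}Y_-$.}

For $f\in R$, the central element $f\otimes 1-1\otimes f$ kills the bimodule $\Lambda$. So it acts null-homotopically on $P_\bullet$, and hence on $K_\bullet$. These elements cut out $Z$.

\item \emph{Let $Y^o=Y_+\cap Y_-$. Over $Y^o\times Y^o$, the pairing of $T^\vee$ with $T$ makes $K_\bullet$ a resolution of the structure sheaf of the diagonal.}

On this open set $K_\bullet$ agrees with the complex $K'_\bullet$ on $Y_+\times Y_+$ defined by using $T_+$ on both sides. The pairing maps $K'_\bullet$ to the structure sheaf of the diagonal of $Y_+$. By the computation in (2), the induced map of functors is an isomorphism on the generator $T_+$, hence on all objects, including skyscraper sheaves. So the cone of the map of kernels has zero derived restriction to every slice $\{\mathrm{pt}\}\times Y_+$, and it must vanish.
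\end{enumerate}

We will combine these with a standard fact from commutative algebra.

\begin{lem}\label{lem.acyclicity}
Let $0\to K_d\to\dots\to K_0\to 0$ be a complex of vector bundles on a smooth variety, exact outside a closed set of codimension at least $d$. Then $H_i(K_\bullet)=0$ for $i>0$, and no non-zero subsheaf of $H_0(K_\bullet)$ is supported in codimension greater than $d$.
\end{lem}

\begin{proof}
The acyclicity lemma of Peskine and Szpiro \cite{PS}, \cite[Lem.~20.11]{Eis} says that, over a noetherian local ring of depth at least $d$, if a complex of finite free modules in degrees $0,\dots,d$ has higher homology of finite length then that homology is zero. If $\bigoplus_{i>0}H_i(K_\bullet)$ were non-zero, localizing at a generic point of its support would contradict this.

So the stalks of $H_0(K_\bullet)$ have projective dimension at most $d$. At an associated point the stalk has depth zero, and the Auslander--Buchsbaum formula says that its projective dimension equals the codimension of the point. So all associated points have codimension at most $d$.
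\end{proof}

Write $\Gamma^o\subset Y^o\times Y^o$ for the diagonal and $\Gamma\subset Y_+\times Y_-$ for its reduced closure, with projections $\pi_\pm:\Gamma\to Y_\pm$. This is a $d$-dimensional subvariety of $Z$. Over $\Gamma^o$ the bundles $\pi_-^*T_-$ and $\pi_+^*T_+$ are tautologically identified.

\begin{prop}\label{prop.criterion}
Suppose that:
\begin{enumerate}\setlength{\itemsep}{3pt}
\item[(a)] $\dim (Z\setminus\Gamma^o)<d$;
\item[(b)] the tautological identification extends to a morphism $\alpha:\pi_-^*T_-\to\pi_+^*T_+$ on all of $\Gamma$, not necessarily invertible;
\item[(c)] $\mfW$ contains the trivial representation.
\end{enumerate}
Then $K_\bullet$ is a resolution of $\cK$, and the map
\begin{equation}\label{eq.pairing}
T_+^\vee\boxtimes T_-\To\cO_\Gamma,\qquad \xi\otimes t\mapsto \xi(\alpha t)
\end{equation}
induces an isomorphism $\cK\cong\cO_\Gamma$. So $\cO_\Gamma$ is the kernel of the window equivalence. Moreover, the adjoint of $\alpha$ is an isomorphism:
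\begin{equation}\label{eq.adjoint}
T_-\isoto \bR\pi_{-*}\pi_+^*T_+
\end{equation}
\end{prop}

\begin{proof}
By (a), $Z$ has codimension $d$ in $Y_+\times Y_-$. So by (3) we can apply Lemma \ref{lem.acyclicity}, and $K_\bullet$ resolves $\cK$.

Let $j$ be the inclusion of $Y^o\times Y^o$. By (4) we have a restriction map:
$$\cK\To j_*j^*\cK=j_*\cO_{\Gamma^o}$$
Its kernel is supported in $Z\setminus \Gamma^o$, so it is zero by (a) and Lemma \ref{lem.acyclicity}. Thus by (1), $\cK$ is the image of the pairing $T_+^\vee\boxtimes T_-\to j_*\cO_{\Gamma^o}$. By (b), this pairing is the map \eqref{eq.pairing} followed by the inclusion $\cO_\Gamma\subset j_*\cO_{\Gamma^o}$. By (c), its image contains $1$, coming from the summand $\cO\boxtimes\cO$. Hence $\cK=\cO_\Gamma$.

This identification sends the section $\id\otimes t$ of $T_+\otimes\cK$ to the section $\alpha t$ of $\pi_+^*T_+$. So \eqref{eq.adjoint} is property (2).
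\end{proof}

\section{A warm-up: the Grassmannian flop}\label{sec.Gflop}

In our examples the map $\alpha$ comes from the following piece of linear algebra.

\begin{lem}\label{lem.factor}
Let $x_i:S_i\to V$ and $y_i:V\to S_i$, for $i=1,2$, be maps of vector bundles on a scheme, with $x_1y_1=x_2y_2$. Suppose that $x_1$ is injective and $y_2$ is surjective on every fibre. Then there is a unique $a:S_2\to S_1$ such that $x_2=x_1a$ and $y_1=ay_2$.
\end{lem}

\begin{proof}
Since $x_1$ is injective, $y_1$ vanishes on $\ker y_2$. So $y_1=ay_2$ for a unique $a$. Now cancel $y_2$ from $x_1ay_2=x_2y_2$.
\end{proof}

For the Grassmannian flop we take $G=\GL(S)$ and $U=\Hom(S,V)\oplus\Hom(V,S)$. The two GIT quotients are the loci where $x$ is injective and where $y$ is surjective, and the $\bbS^\lambda S$ with $n-k\geq\lambda_1\geq\dots\geq\lambda_k\geq 0$ form a magic window. It contains the trivial representation, which is condition (c).

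The ring $R$ is generated by the entries of $xy$, so Lemma \ref{lem.factor} identifies $Z$ with the total space of $\Hom(S_2,S_1)$ over $\Gr(k,V)\times\Gr(V,k)$. This is irreducible and $\Gamma^o$ is the open set where $a$ is invertible, which gives (a). Finally, when all $\lambda_i\geq 0$ the Schur functor $\bbS^\lambda$ can be applied to any linear map, invertible or not, so $\alpha=\bigoplus_\lambda\bbS^\lambda a$ gives (b). We recover the result of \cite{BLV, BCFMV} that the kernel is $\cO_Z$.

\section{Stratified Mukai flops}\label{sec.stratified}

\subsection{The geometry of the fibre product}\label{sec.geometry}

We now apply Section \ref{sec.windows} to $\cY=\cE$ with the magic window \eqref{eq.window}, ignoring $W$ for the moment.\footnote{The weights of $\End(S)$ cancel the roots of $\GL(S)$, so the polytope $\overline{\nabla}$ of \cite{HLS} is the cube $[-\frac n2,\frac n2]^k$. The set \eqref{eq.window} consists of the dominant weights in its translate $[-\frac12,n-\frac12]^k$.} Here $d=2kn$.

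By King's criterion \cite{King1}, a point lies in $Y_+$ if $\ker x$ contains no non-zero $p$-invariant subspace, and it lies in $Y_-$ if no proper $p$-invariant subspace contains the image of $y$. In terms of the observability and controllability matrices of linear systems theory,
$$\hat{x}=(x,xp,\dots,xp^{k-1}):S\to V^{\oplus k},\qquad \hat{y}=(y,py,\dots,p^{k-1}y):V^{\oplus k}\to S,$$
this says:
$$Y_+=\{\hat{x}\mbox{ is injective}\},\qquad Y_-=\{\hat{y}\mbox{ is surjective}\}$$
The group acts freely on both loci, and $E_\pm$ is a dense open subset of $Y_\pm$. In particular $\overline{\Delta}=\Gamma\cap(E_+\times E_-)$.

\begin{lem}\label{lem.intertwiner}
On the scheme $Z$ there is a unique map $a:S_2\to S_1$ satisfying:
\begin{equation}\label{eq.intertwine}
x_2=x_1a,\qquad y_1=ay_2,\qquad p_1a=ap_2
\end{equation}
It is invertible exactly at the points of $\Gamma^o$, and on $\Gamma^o$ it is the tautological identification.
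\end{lem}

\begin{proof}
The entries of $\hat{x}\hat{y}$ and $\hat{x}p\hat{y}$ are invariant functions, so on $Z$ we have:
$$\hat{x}_1\hat{y}_1=\hat{x}_2\hat{y}_2,\qquad \hat{x}_1p_1\hat{y}_1=\hat{x}_2p_2\hat{y}_2$$
Applying Lemma \ref{lem.factor} to the first equation gives $a$ with $\hat{x}_2=\hat{x}_1a$ and $\hat{y}_1=a\hat{y}_2$. The second equation now reads $\hat{x}_1(p_1a-ap_2)\hat{y}_2=0$, so $p_1a=ap_2$. This proves existence. Uniqueness holds because \eqref{eq.intertwine} implies $\hat{x}_2=\hat{x}_1a$.

If $a$ is invertible at some point then \eqref{eq.intertwine} says that the two triples lie in the same $\GL(S)$-orbit, so the point is in $\Gamma^o$. Conversely, on $\Gamma^o$ the tautological identification satisfies \eqref{eq.intertwine}, so it equals $a$.
\end{proof}

\begin{lem}\label{lem.dimension}
$\dim(Z\setminus\Gamma^o)<2kn$.
\end{lem}

\begin{proof}
Fix $r<k$ and consider the locus in $Z$ where $\rk a=r$. Before we divide by $G\times G$, a point of this locus is determined by the data $(x_1,y_2,a,p_1,p_2)$, and these satisfy:
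$$p_1a=ap_2,\qquad \Tr p_1=\Tr p_2$$
The maps $a$ of rank $r$ form one orbit of $G\times G$. For a fixed $a$, the solutions $(p_1,p_2)$ of the first equation form the Lie algebra of its stabilizer. So the triples $(a,p_1,p_2)$ solving the first equation form a variety of dimension $\dim (G\times G)=2k^2$.

For each $a$ the second equation is a further non-trivial linear condition. Indeed, if $p_2=0$ and $p_1$ is a projection whose kernel is the image of $a$, then the first equation holds but $\Tr p_1=k-r\neq 0$. This leaves $2k^2-1$ dimensions. Adding $2kn$ for $(x_1,y_2)$, and subtracting $2k^2$ for the free action of $G\times G$, we find that the locus has dimension at most $2kn-1$.
\end{proof}

\begin{cor}\label{cor.GIT}
The hypotheses of Proposition \ref{prop.criterion} hold, with $\alpha=\bigoplus_\lambda \bbS^\lambda a$. In particular $\cO_\Gamma$ is the kernel of the window equivalence $D^b(Y_+)\to D^b(Y_-)$.
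\end{cor}

\begin{proof}
Condition (a) is Lemma \ref{lem.dimension}. Condition (b) follows from Lemma \ref{lem.intertwiner}, since every $\lambda$ in \eqref{eq.window} has non-negative entries. For (c), take $\lambda=0$.
\end{proof}

\subsection{Adding the superpotential}\label{sec.potential}

It remains to turn on $W$ and to shrink $Y_\pm$ to $E_\pm$. Both steps are formal. Recall that the derived pushdown of a (quasi-coherent) factorization can be computed from the \v{C}ech complex of a finite affine cover which is invariant under the R-charge, and that the totalization of a finite exact sequence of factorizations is zero in the derived category. In particular, if the underlying sheaf has no higher direct images then the derived and ordinary pushdowns agree.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $M\in\cM^W_\mfW$, and let $M_\pm$ be its restrictions to $Y_\pm$. The underlying bundle of $M$ is a sum of summands of $T$, so $\alpha$ gives a map of bundles on $\Gamma$:
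$$\alpha_M:\pi_-^*M_-\To\pi_+^*M_+$$
This map is the identity over $\Gamma^o$, which is dense in the reduced scheme $\Gamma$. So it preserves R-charge, commutes with the differentials, and commutes with every bundle map $M\to M'$ on $\cE$. By \eqref{eq.adjoint}, the underlying bundle of $\pi_+^*M_+$ has no higher direct images under $\pi_-$, and $\alpha_M$ identifies its direct image with $M_-$. So we get an isomorphism of factorizations
\begin{equation}\label{eq.onY}
M_-\isoto\bR\pi_{-*}\pi_+^*M_+
\end{equation}
which is natural in $M$, already at the chain level.

At a critical point of $W$ we have $xp=0$, by differentiating in $y$. If $\hat{x}$ is injective at such a point then so is $x$. Hence $W$ has no critical points in $Y_+\setminus E_+$. Near any point of this set there is a vector field $v$ with $v(W)=1$. If $\partial$ is the differential of $M_+$, then differentiating $\partial^2=W$ along $v$ shows that $M_+$ is contractible there.

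We can therefore cover $\Gamma$ by taking an affine cover of $\pi_+^{-1}(E_+)$ and adding affine open sets on which $\pi_+^*M_+$ is contractible. After pushing down to $Y_-$, the \v{C}ech complex of the larger cover surjects onto that of the smaller one, and the kernel is a finite iterated extension of contractible factorizations. So the right-hand side of \eqref{eq.onY} is unchanged if we replace $\Gamma$ by $\pi_+^{-1}(E_+)$.

Restricting to $E_-$, we conclude that the integral functor with kernel $\cO_{\overline{\Delta}}$ sends $M|_{E_+}$ to $M|_{E_-}$, naturally in $M$. So it is the window equivalence \eqref{eq.windowequivalence}.
\end{proof}

\subsection{Reducedness of the fibre product}\label{sec.reduced}

Proposition \ref{prop.criterion} presents $\cO_\Gamma$ by generators and relations, as $T_+^\vee\boxtimes_\Lambda T_-$. To prove Theorem \ref{thm.reduced} we check that these relations already hold on $Z$.

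\begin{lem}\label{lem.linear}
On the scheme $Z$, the map $\alpha=\bigoplus_\lambda\bbS^\lambda a$ commutes with the action of $\Lambda$.
\end{lem}

\begin{proof}
Each functor $\bbS^\lambda$ is a direct summand of a tensor power functor. So it is enough to show that on $Z$ we have
$$a^{\otimes j}\circ f(x_2,y_2,p_2)=f(x_1,y_1,p_1)\circ a^{\otimes i}$$
for every equivariant polynomial map $f:U\to\Hom(S^{\otimes i},S^{\otimes j})$.

Choose a basis of $V$, so that $x$ becomes a list of covectors $x^s$ and $y$ becomes a list of vectors $y^t$. The first fundamental theorem of invariant theory \cite[\S 4]{KP} says that the $\GL(S)$-invariants in a tensor product of copies of $S$ and $S^\vee$ are spanned by the complete contractions. So, by polarization, $f$ is a linear combination of maps obtained by contracting the inputs and outputs with each other and with copies of $x^s$, $y^t$ and $p$.

Since $p$ has one index of each kind, such a contraction breaks up into chains and loops. Up to permuting the inputs and the outputs, it is a product of scalars $\Tr(p^m)$ and $x^sp^my^t$ with a tensor product of maps of the form:
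$$p^m:S\to S,\qquad x^sp^m:S\to\C,\qquad p^my^t:\C\to S\qquad\quad (m\geq 0)$$
The scalars lie in $R$, so their two values agree on $Z$. The three kinds of maps commute with $a$ by \eqref{eq.intertwine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.reduced}]
By Lemma \ref{lem.linear}, the formula \eqref{eq.pairing} defines a map $\cK\to\cO_Z$. Its image contains $1$, so it is surjective. The composition
$$\cK\To\cO_Z\To\cO_\Gamma$$
is the isomorphism of Proposition \ref{prop.criterion}, so both maps are isomorphisms and $Z=\Gamma$. Now note that $Y_0=E_0$, and restrict to $E_+\times E_-$.
\end{proof}

\section{Comparison to Segal--Tseu}\label{sec.comparing}

Both proofs take the window theorems of \cite{HLS} as given, since these define the equivalence. The proof in \cite{ST} then turns on the variety
$$C=\{\,p_1a=ap_2,\;\;\chi_{p_1}=\chi_{p_2}\,\}\;\subset\;\End(S_1)\oplus\Hom(S_2,S_1)\oplus\End(S_2)$$
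where $\chi$ denotes the characteristic polynomial. This is the fibre of $\overline{\Delta}$ over a point of $\Gr(k,V)\times\Gr(V,k)$. To bound the weights of $\cO_C$ they build a generically finite cover $\widetilde{C}\to C$ out of flags, and bound the weights of the pushdown of $\cO_{\widetilde{C}}$ by Borel--Weil--Bott. They then split off $\cO_C$ by showing that $C$ has rational singularities, which uses jet schemes and results on semi log canonical and Du Bois singularities \cite[\S\S 4.3--4.4]{ST}.

Our proof needs none of these steps, because the complex $K_\bullet$ is built from window bundles to begin with. The only calculation that remains is Lemma \ref{lem.dimension}. Their route does establish that $C$ is Gorenstein with rational singularities, and we do not reprove this. Ours shows that $\overline{\Delta}$ is Cohen--Macaulay, since $K_\bullet$ is a resolution whose length is the codimension, and it determines the ideal of $C$.

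\begin{cor}
The entries of $p_1a-ap_2$ and the coefficients of $\chi_{p_1}-\chi_{p_2}$ generate a prime ideal.
\end{cor}

\begin{proof}
The case $i=j=0$ in the proof of Lemma \ref{lem.linear} shows that $R$ is generated by the traces $\Tr(p^m)$ and the entries of the matrices $xp^my$. Together with Lemma \ref{lem.intertwiner}, this identifies $E_+\times_{E_0}E_-$ with a Zariski-locally trivial bundle over $\Gr(k,V)\times\Gr(V,k)$ whose fibre is the scheme defined by the given ideal. The total space is integral by Theorem \ref{thm.reduced}, so the fibre is integral too.
\end{proof}

\begin{rem}
Proposition \ref{prop.criterion} also shows what is gained by passing from $X_\pm$ to $E_\pm$. For $2k\leq n$ the fibre product of $X_+$ and $X_-$ has $k+1$ components of dimension $\dim X_\pm$ \cite{Cau}, so the analogue of condition (a) fails. On the larger spaces the equation $p_1a=ap_2$ would again give $k+1$ components of equal dimension, one for each rank of $a$. But now we have the additional invariant function $\Tr p$, and it cuts down all of them except the closure of the diagonal.
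\end{rem}

\end{document}
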